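# Miyamoto's theta-function theorem by cancelling the level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Miyamoto's modular invariance theorem for theta functions of vertex operator algebras. For a current of level zero, the theorem is Zhu's theorem on one-point functions, applied to the powers of the current. Any current can be given level zero by adding a lattice current to it, and the lattice factor then divides out. We also prove that the theta functions converge, with no assumption on the zero modes.

## 1. Statement and background

Let $V=\bigoplus_{n\ge0}V_n$ be a rational, $C_2$-cofinite vertex operator algebra (VOA) of central charge $c_V$, with irreducible modules $W^1,\dots,W^m$. We write $\operatorname{tr}$ for the column vector of traces over these modules. Each irreducible module is graded by *degree*, $W=\bigoplus_{n\ge0}W_n$, where $W_0$ is the lowest $L(0)$-eigenspace. For $\tau$ in the upper half-plane $\mathbb H$, put $q^X=e^{2\pi i\tau X}$. Throughout,

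$$\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z),\qquad j=c\tau+d,\qquad \gamma\tau=\frac{a\tau+b}{j}.$$

Call $h\in V_1$ a *current* if there are scalars $(h,h)$ and $\ell(h)$ with

$$h(0)h=0,\qquad h(1)h=(h,h)\mathbf 1,\qquad L(1)h=2\ell(h)\mathbf 1 .$$

When $\dim V_0=1$, as in [M], the last two conditions are automatic. The number $(h,h)$ is the *level*. Put $J(h)=h(0)+\ell(h)$. In the usual case $L(1)h=0$, this is just $h(0)$.

**Theorem.** *Let $u,v\in V_1$ be currents with $u(0)v=v(0)u=0$ and $u(1)v=(u,v)\mathbf 1$ for a scalar $(u,v)$. Then*

$$Z(v;u;\tau)=\operatorname{tr}\, e^{2\pi i\,(J(v)+(u,v)/2)}\;q^{\,L(0)+J(u)+(u,u)/2-c_V/24}$$

*converges absolutely for all $\tau\in\mathbb H$, and*

$$Z(v;u;\gamma\tau)=A_\gamma\, Z(dv+bu;\;cv+au;\;\tau),\tag{1}$$

*where $A_\gamma$ is Zhu's matrix, which is independent of $u$, $v$ and $\tau$.*

For $L(1)u=L(1)v=0$ this is Miyamoto's Main Theorem [M, §4]; his form $\langle\,,\rangle$ is $-(\,,)$. The version in the introduction of [M] has a misprint, as noted in [KM]. The condition $L(1)u=L(1)v=0$ is tacit in [M] and is made explicit in [K]. Section 5 shows that without it the shift $\ell$ is necessary.

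### Earlier proofs

Miyamoto uses Zhu's recursion to expand the $n$-point functions of currents as sums, over involutions, of products of Weierstrass functions. He applies Zhu's $n$-point theorem, inverts the expansion, and resums the terms produced by the non-modularity of the Eisenstein series $G_2$. Krauel [K] extends this method to traces with a further insertion.

The simplest earlier proof I know is due to Addabbo and Keller [AK, §5]. It treats one current in a holomorphic VOA of central charge divisible by 24. It also uses a recursion to convert zero modes into $n$-point functions, transforms these, and converts back.

Related laws in other settings have been obtained from twisted modules [AE], from flat connections [AEL], and by integrating Zhu's recursion [ASSW].

Convergence is not addressed in [M] and is a hypothesis in [K]. Cases of it are proved in [DLMa] and [Y].

### What is new

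The new step is a reduction to level zero, where the terms that the proofs in [M] and [AK] must track all vanish. The proof uses no $n$-point functions, recursion formula, Weierstrass functions, quasimodular forms or combinatorial identities. It treats all $\gamma$ at once and does not require $u(0)$ or $v(0)$ to be semisimple.

Section 3 is the whole proof of the transformation law. Section 4 is an independent estimate, needed only for convergence.

Two older ideas lie behind the argument. Hecke and Schoeneberg showed that theta series weighted by powers of an isotropic linear form are modular. Dong, Mason and Nagatomo [DMN] related such harmonic weights to primary vectors in lattice VOAs. Adding an auxiliary system to cancel an anomaly is a familiar device in physics. To my knowledge these ideas have not previously been used to prove Miyamoto's theorem.

## 2. The results we quote

Besides the standard commutator and normal-ordering formulas, we use two inputs.

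**Zhu's one-point theorem** ([Z, Theorem 5.3.2 and the comment after it]; see also [DLM2]). For $y\in V_k$ put $o(y)=y(k-1)$, and extend linearly. Put

$$T_V(y,\tau)=\operatorname{tr}\,o(y)\,q^{L(0)-c_V/24},\qquad L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).$$

The series $T_V(y,\tau)$ converge on $\mathbb H$. There are constant matrices $A_\gamma$, independent of $y$, such that

$$T_V(y,\gamma\tau)=j^kA_\gamma\,T_V(y,\tau)\qquad\text{whenever }L[0]y=ky.\tag{2}$$

Note that $L[0]$ is diagonalizable on $V$, because $L[0]-L(0)$ strictly lowers weights.

For a current $h$, we write

$$\chi_V(h,\tau)=\operatorname{tr}\,e^{2\pi iJ(h)}q^{L(0)-c_V/24}.$$

**One lattice.** Let $\Lambda=E_8\oplus E_8\oplus E_8$, and let $E$ be its lattice VOA [FLM]. It is rational and $C_2$-cofinite, and its only irreducible module is $E$ itself [D, DLM1, DLM2].

Fix a root $\alpha\in\Lambda$. Each $x\in\mathbb C\alpha$, identified with $x(-1)\mathbf 1$, is a current of level $(x,x)$ with $\ell(x)=0$. Thus every complex number occurs as a level. By the construction of $E$,

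$$\chi_E(x,\tau)=\eta(\tau)^{-24}\sum_{\lambda\in\Lambda}e^{2\pi i(x,\lambda)}q^{(\lambda,\lambda)/2}=q^{-1}+\cdots.$$

The classical theta transformation formula, a consequence of Poisson summation [EZ, §7], and the modularity of $\eta^{24}$ give

$$\chi_E(x/j,\gamma\tau)=e^{\pi ic(x,x)/j}\,\chi_E(x,\tau).\tag{3}$$

This formula takes the place of the transformation law of $G_2$ quoted in the earlier proofs.

## 3. Proof of the transformation law

### Step 1. Level zero

**Lemma 1.** *Let $H$ be a current of level zero in a VOA, and put $y_k=(H(-1)+\ell(H))^k\mathbf 1$. Then $L[0]y_k=ky_k$. Moreover, $o(y_k)$ and $J(H)^k$ have the same trace on each homogeneous subspace $M_n$ of any module $M=\bigoplus_{n\ge0}M_n$.*

*Proof.* Write $\ell=\ell(H)$. The commutator formula gives

$$[H(r),H(s)]=0,\qquad [L(n),H(-1)]=H(n-1)+2\ell\,\delta_{n,1}.$$

Hence $[L[0],H(-1)+\ell]=H(-1)+\ell+N$, where $N$ is a linear combination of the $H(r)$ with $r\ge0$. Since $N$ commutes with $H(-1)$ and kills $\mathbf 1$, we get $L[0]y_k=ky_k$.

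As the modes of $H$ commute, normal ordering has no effect, and

$$o\big(H(-1)^k\mathbf 1\big)=\sum_{r_1+\dots+r_k=0}H(r_1)\cdots H(r_k).$$

This is a finite sum on $M_n$. Every term other than $H(0)^k$ has a factor $H(r)$ with $r>0$. Such a term is nilpotent on $M_n$, because its factors commute and $H(r)^{n+1}M_n=0$. So only $H(0)^k$ contributes to the trace. The claim for $y_k$ follows by the binomial theorem. ∎

### Step 2. Cancelling the level

We show that every current $h$ of $V$ satisfies

$$\chi_V(h/j,\gamma\tau)=e^{\pi ic(h,h)/j}A_\gamma\,\chi_V(h,\tau).\tag{4}$$

Let $U=V\otimes E$, and define $T_U$ and $\chi_U$ by traces over the modules $W^i\otimes E$. For homogeneous $y\in V$ and $y'\in E$, the only term of $o(y\otimes y')$ that preserves the degree of each tensor factor is $o(y)\otimes o(y')$. Therefore

$$T_U(y\otimes y',\tau)=T_V(y,\tau)\,T_E(y',\tau).$$

Zhu's $1\times1$ matrix for $E$ is $1$, by (3) with $x=0$. Also, $L[0]$ acts on $U$ as $L[0]\otimes1+1\otimes L[0]$. Multiplying the formulas (2) for $V$ and $E$ thus gives (2) for $U$, with the same matrix $A_\gamma$.

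Choose $x\in\mathbb C\alpha$ with $(x,x)=-(h,h)$. Then

$$H=h\otimes\mathbf 1+\mathbf 1\otimes x$$

is a current of level zero in $U$, with $J(H)=J(h)\otimes1+1\otimes J(x)$. By Lemma 1, for $z\in\mathbb C$,

$$\chi_V(zh,\tau)\,\chi_E(zx,\tau)=\chi_U(zH,\tau)=\sum_{k\ge0}\frac{(2\pi iz)^k}{k!}\,T_U(y_k,\tau).\tag{5}$$

Section 4 shows that these series converge absolutely and define holomorphic functions on $\mathbb C\times\mathbb H$.

Evaluate (5) at $(1/j,\gamma\tau)$. Since $L[0]y_k=ky_k$, formula (2) supplies a factor $j^k$ that cancels $z^k=j^{-k}$. Hence

$$\chi_V(h/j,\gamma\tau)\,\chi_E(x/j,\gamma\tau)=A_\gamma\,\chi_V(h,\tau)\,\chi_E(x,\tau).$$

By (3), the second factor on the left is $e^{-\pi ic(h,h)/j}\chi_E(x,\tau)$. The holomorphic function $\tau\mapsto\chi_E(x,\tau)=q^{-1}+\cdots$ is not identically zero, so we may cancel it. This proves (4) for every current $h$ and every $\tau$.

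### Step 3. A change of variables

Skew-symmetry gives $v(1)u=u(1)v$. So every vector in the span of $u$ and $v$ is a current, and $(\,,)$ is a symmetric bilinear form on this span. The operators $J(u)$ and $J(v)$ commute, so

$$Z(v;u;\tau)=e^{\pi i(u,\,v+\tau u)}\,\chi_V(v+\tau u,\tau).\tag{6}$$

Fix $\tau$, and put $v'=dv+bu$, $u'=cv+au$ and $h=v'+\tau u'$. Then

$$v+(\gamma\tau)u=h/j,\qquad u+ch=ju',$$

where the second identity uses $ad-bc=1$. By (6) and (4),

$$\begin{aligned}
Z(v;u;\gamma\tau)&=e^{\pi i(u,h)/j}\,\chi_V(h/j,\gamma\tau)\\
&=e^{\pi i(u+ch,\,h)/j}A_\gamma\,\chi_V(h,\tau)\\
&=e^{\pi i(u',h)}A_\gamma\,\chi_V(h,\tau)=A_\gamma\,Z(v';u';\tau).
\end{aligned}$$

This is (1). ∎

## 4. Convergence

The following estimate can be deduced from Buhl's spanning set for modules [B]. We give a direct proof, using the weight filtration of [GN] and a nilpotence argument in the spirit of [A].

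**Lemma 2.** *Let $W$ be an irreducible module of a $C_2$-cofinite VOA $V=\bigoplus_{n\ge0}V_n$, and let $h\in V_1$. The largest modulus of an eigenvalue of $h(0)$ on $W_n$, divided by $n$, tends to $0$.*

*Proof.* Say that a vector has *charge* $\mu$ if it lies in the generalized $\mu$-eigenspace of $h(0)$. Since $[h(0),y(r)]=(h(0)y)(r)$, charges add under the action of modes. Choose an eigenvector $w\in W_0$ of $h(0)$. Choose also a finite set $X$ of vectors, each of definite weight and charge, that spans $V$ modulo $C_2(V)$.

Let $F_p$ be the span of the vectors $y_1(r_1)\cdots y_s(r_s)w$ with $y_i\in V$ homogeneous and $\sum\operatorname{wt}y_i\le p$. These subspaces are graded and $h(0)$-stable, and they exhaust $W$. So $\operatorname{gr}W=\bigoplus_pF_p/F_{p-1}$ has the same charges as $W$ in each degree.

Each mode $y(r)$ induces an operator $\bar y(r)$ on $\operatorname{gr}W$ that raises $p$ by $\operatorname{wt}y$. These operators commute, by the commutator formula and the inequality $\operatorname{wt}(y(i)y')<\operatorname{wt}y+\operatorname{wt}y'$ for $i\ge0$. They generate a commutative algebra $R$ with $\operatorname{gr}W=Rw$. Those of negative degree kill $w$, and hence vanish.

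Put $\bar Y(y)=\sum_r\bar y(r)t^{-r-1}\in R((t))$. The normal-ordering formulas give

$$\bar Y(y(-1)y')=\bar Y(y)\,\bar Y(y'),\qquad \bar Y(y(-2)y')=0 .$$

The second holds because $y(-2)y'$ has weight $\operatorname{wt}y+\operatorname{wt}y'+1$, whereas its modes raise $p$ by at most $\operatorname{wt}y+\operatorname{wt}y'$. Thus $R$ is generated by the $\bar y(r)$ with $y\in X$, and there are finitely many such generators in each degree.

Suppose $y\in X$ has charge $\mu\ne0$. For large $N$, the charge $N\mu$ does not occur in the finite-dimensional space $V/C_2(V)$. Then $y(-1)^N\mathbf 1\in C_2(V)$, so $\bar Y(y)^N=0$. For each prime ideal $\mathfrak p\subset R$, the ring $(R/\mathfrak p)((t))$ is a domain. So each $\bar y(r)$ lies in every prime ideal and is nilpotent.

Fix $K\ge1$ and consider a nonzero monomial of degree $n$ in the generators. At most $n/K$ of its factors have degree $\ge K$. By nilpotence, the number of its factors of degree $<K$ and nonzero charge is bounded by a constant $C_K$. Hence every charge in $W_n$ has modulus at most $C(1+C_K+n/K)$, where $C$ bounds the moduli of the charges of $w$ and of the elements of $X$. Since $K$ is arbitrary, the lemma follows. ∎

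Now let $h$ be a current, and let $\rho_n$ be the spectral radius of $J(h)$ on $W_n$. Then

$$\sum_{n,k\ge0}\frac{|2\pi z|^k}{k!}\,\big|\operatorname{tr}_{W_n}J(h)^k\big|\,|q|^n\;\le\;\sum_{n\ge0}(\dim W_n)\,e^{2\pi|z|\rho_n}\,|q|^n .$$

By Lemma 2, $\rho_n/n\to0$. By Zhu's theorem with $y=\mathbf 1$, the series $\sum(\dim W_n)|q|^n$ converges for $|q|<1$. So the right side converges locally uniformly on $\mathbb C\times\mathbb H$. Hence $\chi_V(zh,\tau)$ is holomorphic and may be expanded termwise in $z$.

The same estimate applies to $x$ on $E$. It also applies to $H$ on $W\otimes E$, since degrees and eigenvalues add. This justifies (5), and (6) gives the convergence of $Z$. The Theorem is proved.

## 5. The shift $\ell$ cannot be omitted

Let $Z^0$ be defined like $Z$, but with $u(0),v(0)$ in place of $J(u),J(v)$, as printed in [M]. Then $Z^0(v;u;\tau)=e^{-2\pi i\ell(v+\tau u)}Z(v;u;\tau)$. For $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, the Theorem gives

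$$Z^0(v;0;-1/\tau)=e^{2\pi i(\tau-1)\ell(v)}A_S\,Z^0(0;v;\tau).$$

So (1) fails for $Z^0$ whenever $\ell(v)\neq0$ and the left side is not identically zero.

This can happen even when $\dim V_0=1$. Take the lattice VOA of $\mathbb Z\beta$ with $(\beta,\beta)=4$, and replace its conformal vector $\omega$ by $\omega+\frac14\beta(-2)\mathbf 1$. This is one of the simple, rational, $C_2$-cofinite shifted VOAs of [DM]. The vector $e^{n\beta}$ has weight $2n^2-n$, so $V_0=\mathbb C\mathbf 1$. The current $v=\beta(-1)\mathbf 1$ has $\ell(v)=-1$, and the $V$-component of $Z^0(v;0;\tau)$ begins with $q^{-c_V/24}$.

One must therefore either assume $L(1)u=L(1)v=0$ or include the shift. The Theorem covers both formulations. A shift of the same kind appears in [AE].
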